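\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{\Large\bf The non-diffusive profile of solutions to viscous\\
Hamilton-Jacobi equations: a proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1<q<2$ and let $u$ be a non-positive solution of
$u_t-\Delta u+|\nabla u|^q=0$ in $\RR^N$ which vanishes at spatial
infinity. Benachour, Karch and Lauren\c cot proved that, if
$\|u(t)\|_\infty$ has a positive limit as $t\to\infty$, then $u$ approaches
uniformly a self-similar solution of $z_t+|\nabla z|^q=0$. We derive this
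theorem from two explicit comparisons: from below with truncated affine
solutions, and from above with a multiple of a moving translate of the
solution itself. The argument needs no compactness, no viscosity solutions,
and no estimates on second derivatives or on the time derivative. The
comparison from above also yields their sufficient conditions for the limit
of $\|u(t)\|_\infty$ to be positive.
\end{abstract}

\section{Introduction}

This paper deals with non-positive solutions of
\begin{align}
&u_t-\Delta u+|\nabla u|^q=0\,,\quad x\in\RR^N\,,\quad t>0\,,\label{eq}\\
&u(x,0)=u_0(x)\,,\quad x\in\RR^N\,,\label{ini}
\end{align}
where $N\ge1$ and $1<q<2$. The graph of such a solution is a well which the
diffusion tends to fill and the gradient term tends to widen. The
corresponding length scales are $t^{1/2}$ and $t^{1/q}$. Since $q<2$, a well
which keeps a positive depth should eventually be shaped by the gradient
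term alone.

Benachour, Karch and Lauren\c cot proved that this is so
\cite[Theorem~2.6]{BKL04}. It is the principal result of their
classification of the large time behavior for \eqref{eq}, which also covers
regimes, not considered here, where the profile is a Gaussian or a very
singular solution. They showed in addition that the depth remains positive
for suitably large data, and Gilding \cite{Gi05} showed that it does for all
non-trivial data when $q\le q_c:=(N+2)/(N+1)$. Lauren\c cot \cite{La09}
later obtained the analogous results for $p$-Laplacian diffusion, $p>2$,
with a different proof of the convergence.

Both convergence proofs pass to the limit in a rescaled equation and
identify the limit by means of the theory of viscosity solutions. Our purpose
is to show that $u$ can instead be enclosed directly between two functions
which have the expected profile.

We take only the solvability of \eqref{eq}--\eqref{ini} from the literature.
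Let $\mathcal X$ be the set of functions in
$$
\mathcal C(\RR^N\times[0,\infty))\cap\mathcal C^{2,1}(\RR^N\times(0,\infty))
$$
whose spatial gradient is bounded. For each $u_0\in W^{1,\infty}(\RR^N)$,
problem \eqref{eq}--\eqref{ini} has exactly one bounded solution
$u\in\mathcal X$, see \cite{AB98,GGK03}.

\bigskip

{\bf Notations.} We write $\|\cdot\|_\infty$ for the norm of
$L^\infty(\RR^N)$, $\mathcal C_0(\RR^N)$ for the continuous functions which
tend to zero at infinity, $r^+=\max\{r,0\}$, and
$G(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/(4t)}$. We put
$$
\PP v:=v_t-\Delta v+|\nabla v|^q
$$
and denote by $L$ the Legendre transform of $p\mapsto|p|^q$,
\begin{equation}\label{L}
L(\xi):=\max_{p\in\RR^N}\,\{p\cdot\xi-|p|^q\}
=(q-1)\left(\frac{|\xi|}{q}\right)^{q/(q-1)}.
\end{equation}
The maximizer $p$ in \eqref{L} satisfies $(q-1)|p|^q=L(\xi)$, and
$t\,L(x/t)=L(x/t^{1/q})$ for $t>0$.

\section{Results and comments}

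Throughout the paper, $q\in(1,2)$,
\begin{equation}\label{u0}
u_0\in\mathcal C_0(\RR^N)\cap W^{1,\infty}(\RR^N)\,,\quad u_0\le0\,,\quad
u_0\not\equiv0\,,
\end{equation}
and $u$ is the solution of \eqref{eq}--\eqref{ini}. Comparison with
constants shows that $u\le0$ and that $m(t):=\|u(t)\|_\infty$ is
non-increasing. We set
$$
M_\infty:=\lim_{t\to\infty}m(t)\,.
$$

\subsection{Convergence to the self-similar profile}

\begin{theo}\label{th:1}
Suppose \eqref{u0} and $M_\infty>0$. Then
\begin{equation}\label{conv}
\lim_{t\to\infty}\|u(t)-Z_{M_\infty}(t)\|_\infty=0\,,
\end{equation}
where
$$
Z_M(x,t):=-\left(M-(q-1)\,q^{-q/(q-1)}
\left(\frac{|x|}{t^{1/q}}\right)^{q/(q-1)}\right)^+ .
$$
\end{theo}

This is \cite[Theorem~2.6]{BKL04}, without the hypothesis
$u_0\in L^1(\RR^N)$. As in that theorem, the limit can be described in terms
of the inviscid equation. With $z_0:=-M\,\mathbf 1_{\{0\}}$, we have
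$$
Z_M(x,t)=\inf_{y\in\RR^N}\left\{z_0(y)+t\,L\left(\frac{x-y}{t}\right)\right\},
$$
and, for a bounded lower semicontinuous datum $z_0$, this Hopf-Lax formula
gives the unique viscosity solution of $z_t+|\nabla z|^q=0$, $z(0)=z_0$.
The last fact is quoted from Str\"omberg \cite{St02}, here as in
\cite{BKL04}. It does not involve $u$ and is not used below.

Let us compare the proofs. In \cite{BKL04}, the rescaled solutions are
compact thanks to a gradient estimate from \cite{BL99} and an estimate on
$u_t$ due to Gilding. Their limits are viscosity solutions, whose initial
trace is found from a one-sided bound on $\Delta u$ and from the asymptotics
of one-dimensional convection-diffusion equations \cite{EVZ93}. This settles
the case of compactly supported data, and an approximation gives the general
case. The proof in \cite{La09} uses half-relaxed limits, together with a
gradient estimate, a tail barrier and a semiconvexity estimate.

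The proof given here rests on two observations. First, $Z_M$ is the upper
envelope of the truncated affine functions
$\min\{0,\,p\cdot x-t|p|^q-M\}$. Once their corner is rounded off, these are
subsolutions of \eqref{eq} up to an error of order $t|p|^2$, which is
negligible for the relevant slopes $|p|=O(t^{-1/q})$. This bounds $u$ from
below and shows that its minimum points are $o(t^{1/q})$. Second, a Harnack
type inequality bounds the growth of $u(t)$ away from a minimum point, and
its sharp constant is exactly the constant in $Z_M$. This bounds $u$ from
above. Each ingredient is proved in a few lines in Section~\ref{s:prelim},
where we also indicate its origin.

\subsection{Conditions for a positive limit}

The same Harnack inequality tells when Theorem~\ref{th:1} applies.

\begin{theo}\label{th:2}
Suppose \eqref{u0} and put $a:=(2-q)/(q-1)$. There is $C_0=C_0(N,q)>0$ such
that
\begin{equation}\label{univ}
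\|u(t)\|_\infty-M_\infty\le C_0\,t^{-a/2}\,,\quad t>0\,.
\end{equation}
As a consequence, $M_\infty>0$ in each of the following cases:

a) $u_0\in W^{2,\infty}(\RR^N)$ and
$\|u_0\|_\infty>K\,\|(\Delta u_0)^+\|_\infty^{(2-q)/q}$, for a suitable
constant $K=K(N,q)$;

b) $1<q<q_c$.
\end{theo}

Case a) is the criterion of \cite[Theorems~2.4~b) and~2.5]{BKL04}. It is
obtained there from one-sided estimates on the Hessian, with a constant
denoted by $K(q)$, the dimension being fixed. Case b) contains the range
$N\le3$, $q<4/(1+\sqrt{1+2N})$ of \cite[Theorem~2.5]{BKL04}. It was
conjectured in that paper and is due to Gilding \cite{Gi05}, whose result
also includes $q=q_c$.

\medskip

The two comparisons are carried out in Section~\ref{s:prelim}.
Theorem~\ref{th:1} is proved in Section~\ref{s:1} and Theorem~\ref{th:2} in
Section~\ref{s:2}. These last two sections are independent of each other.

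\section{Preliminary estimates}\label{s:prelim}

One of our barriers is unbounded, so we first recall the classical
comparison principle in a suitable form.

\begin{lem}\label{le:cp}
Let $v,w\in\mathcal X$ satisfy $\PP v\le0\le\PP w$ and $v(0)\le w(0)$. If
$v-w$ is bounded from above, then $v\le w$.
\end{lem}

\begin{proof}
As the gradients are bounded, $h:=v-w$ satisfies
$h_t-\Delta h\le B|\nabla h|$ for some $B\ge0$. Let $\delta,T>0$. If
$h-\delta\big(\sqrt{1+|x|^2}+(N+B+1)t\big)$ were positive somewhere in
$\RR^N\times[0,T]$, it would attain its maximum over this set at a point
with $t>0$. At that point $|\nabla h|\le\delta$ and
$h_t-\Delta h\ge(B+1)\delta$, which is impossible. Now let $\delta\to0$.
\end{proof}

We begin with the bound from below.

\begin{prop}\label{pr:low}
Suppose \eqref{u0}. Then $u(t)\in\mathcal C_0(\RR^N)$ for every $t\ge0$.
Moreover, given $s\ge0$ and $\eps>0$, there is $R>0$ such that
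\begin{equation}\label{low}
u(x,t)\ge\min\{0,\ p\cdot x-t|p|^q-m(s)\}-R|p|-\frac{t|p|^2}{\eps}-2\eps
\end{equation}
for all $x,p\in\RR^N$ and $t\ge s$.
\end{prop}

\begin{proof}
Consider first $s=0$, and choose $R$ such that $u_0(x)\ge-\eps$ for
$|x|\ge R$. The function $\psi(r):=\big(r-\sqrt{r^2+\eps^2}\big)/2$
satisfies
$$
\min\{0,r\}-\eps\le\psi(r)\le\min\{0,r\}\,,\qquad 0\le\psi'\le1\,,\qquad
\psi''\ge-1/\eps\,.
$$
For fixed $p\in\RR^N$, put
$$
v(x,t):=\psi\big(p\cdot x-t|p|^q-m(0)\big)-R|p|-\frac{t|p|^2}{\eps}-\eps\,.
$$
Then $v\in\mathcal X$, $v\le-\eps$, and
$$
\PP v=|p|^q\big((\psi')^q-\psi'\big)-|p|^2\big(\psi''+1/\eps\big)\le0\,.
$$
Also $v(x,0)\le-m(0)\le u_0(x)$ if $|x|\le R$, and
$v(x,0)\le-\eps\le u_0(x)$ otherwise. Hence $v\le u$ by Lemma~\ref{le:cp},
which gives \eqref{low} for $s=0$.

Taking $p=\eta x/|x|$ with $\eta>0$ in this inequality, we find
$$
\liminf_{|x|\to\infty}u(x,t)\ge-R\eta-\frac{t\eta^2}{\eps}-2\eps\,.
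$$
We let $\eta\to0$ and then $\eps\to0$. Since $u\le0$, it follows that
$u(t)\in\mathcal C_0(\RR^N)$. The first part of the proof therefore applies
to $u(s+\cdot)$ for any $s>0$, and yields \eqref{low} because $t-s\le t$.
\end{proof}

The bound from above will come from the following Harnack type inequality.

\begin{prop}\label{pr:up}
Suppose \eqref{u0}. Let $\theta>1$ and
$\kappa_\theta:=(1-\theta^{1-q})^{-1/(q-1)}$. Then
\begin{equation}\label{up}
u(x,t)+m(s)\le\theta\,\big(u(y,t)+m(s)\big)
+\kappa_\theta\,L\left(\frac{x-y}{(t-s)^{1/q}}\right)
\end{equation}
for all $x,y\in\RR^N$ and $t>s\ge0$.
\end{prop}

\begin{proof}
After a shift in time we may take $s=0$. The function $w:=u+m(0)$ is a
bounded non-negative solution of \eqref{eq}. For fixed $\xi\in\RR^N$, put
$$
W(x,t):=\theta\,w(x-t\xi,t)+\kappa_\theta\,t\,L(\xi)\ge0\,.
$$
With $b:=1-\theta^{1-q}>0$ we have $\kappa_\theta L(\xi)=b\,L(\xi/b)$, so
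that, by \eqref{eq} and \eqref{L},
\begin{align*}
\PP W&=-\theta^{1-q}|\nabla W|^q-\xi\cdot\nabla W+\kappa_\theta L(\xi)
+|\nabla W|^q\\
&=b\,\Big(|\nabla W|^q-(\xi/b)\cdot\nabla W+L(\xi/b)\Big)\ge0\,.
\end{align*}
Since $W(0)=\theta w(0)\ge w(0)$, Lemma~\ref{le:cp} gives $w\le W$. At the
point $(x,t)$ and for $\xi=(x-y)/t$, this is \eqref{up}.
\end{proof}

\begin{remark}
Inequality \eqref{up} is a known estimate in another form. Optimized in
$\theta$, it reads, for $s=0$,
$$
\big\|\nabla w^{(q-1)/q}(t)\big\|_\infty\le\frac{(q-1)^{(q-1)/q}}{q}\ t^{-1/q}\,.
$$
This is the gradient estimate of Benachour and Lauren\c cot \cite{BL99},
proved by Bernstein's method; see also \cite[Section~4]{BBL09}. It is used
in \cite{BKL04} with an unspecified constant, whereas the value of the
constant is what matters here. The proof above does not differentiate the
equation. It is an analytic counterpart of the coupling proof \cite{ATW06}
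of Wang's dimension-free Harnack inequality \cite{Wa97}. Concerning
Proposition~\ref{pr:low}, planar comparison functions already occur in
\cite{BKL04} and, as travelling waves, in \cite{La09}. They serve there to
confine the solution, while we let the slope vary so as to recover the whole
profile.
\end{remark}

\section{Proof of Theorem \ref{th:1}}\label{s:1}

Write $M:=M_\infty$ and
$$
U(\xi,t):=u(t^{1/q}\xi,t)\,,\qquad
\Phi(\xi):=\min\{0,\,L(\xi)-M\}=Z_M(t^{1/q}\xi,t)\,.
$$
We have to show that $U(t)\to\Phi$ uniformly in $\RR^N$. Define $\rho>0$ by
$(q-1)\rho^q=M$, and consider the ball
$$
D:=\{\xi:\ L(\xi)\le M\}=\{\xi:\ |\xi|\le q\rho^{q-1}\}\,.
$$

\medskip

\noindent\textbf{Step 1. Bound from below.}
Let $\eps>0$ and fix $s$ such that $m(s)\le M+\eps$. We apply \eqref{low} at
$x=t^{1/q}\xi$ with the slope $t^{-1/q}p$, where $|p|\le\rho$. For $t>s$
this gives
$$
U(\xi,t)\ge\min\{0,\ p\cdot\xi-|p|^q-M\}
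-R\rho\,t^{-1/q}-\frac{\rho^2}{\eps}\,t^{1-2/q}-3\eps\,,
$$
with $R$ independent of $\xi$, $p$ and $t$. For each $\xi$, we can choose $p$
so that the first term on the right equals $\Phi(\xi)$. If $\xi\in D$, we
take the maximizer in \eqref{L}, which satisfies $|p|\le\rho$. If
$\xi\notin D$, we take $p=\rho\,\xi/|\xi|$, for which
$p\cdot\xi-|p|^q>(q-1)\rho^q=M$. Since $q<2$ and $\eps$ is arbitrary, we
conclude that
\begin{equation}\label{step1}
\limsup_{t\to\infty}\ \sup_{\xi\in\RR^N}\,\{\Phi(\xi)-U(\xi,t)\}\le0\,.
\end{equation}

\medskip

\noindent\textbf{Step 2. Position of the minimum.}
The function $U(t)$ is non-positive and belongs to $\mathcal C_0(\RR^N)$, so
there is a point $\xi_t$ with $U(\xi_t,t)=-m(t)\le-M$. Thus
$$
0\le\min\{M,\,L(\xi_t)\}=\Phi(\xi_t)+M\le\Phi(\xi_t)-U(\xi_t,t)\,.
$$
As $M>0$, \eqref{step1} forces $L(\xi_t)\to0$, that is, $\xi_t\to0$ as
$t\to\infty$.

\medskip

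\noindent\textbf{Step 3. Bound from above.}
Outside $D$ we have $U\le0=\Phi$. For $\xi\in D$, $\theta>1$ and $t>1$, we
apply \eqref{up} with $x=t^{1/q}\xi$, $y=t^{1/q}\xi_t$ and $s=\sqrt t$:
$$
U(\xi,t)\le-m(\sqrt t)+\theta\,\big(m(\sqrt t)-m(t)\big)
+\kappa_\theta\,L\left(\frac{\xi-\xi_t}{(1-t^{-1/2})^{1/q}}\right).
$$
By Step 2, as $t\to\infty$ the right-hand side converges uniformly on $D$ to
$-M+\kappa_\theta L(\xi)$, which is at most $\Phi(\xi)+(\kappa_\theta-1)M$.
Therefore
$$
\limsup_{t\to\infty}\ \sup_{\xi\in\RR^N}\,\{U(\xi,t)-\Phi(\xi)\}
\le(\kappa_\theta-1)\,M\,.
$$
Since $\kappa_\theta\to1$ as $\theta\to\infty$, this and \eqref{step1} prove
\eqref{conv}. \qed

\section{Proof of Theorem \ref{th:2}}\label{s:2}

Being a bounded subsolution of the heat equation, $u$ satisfies
\begin{equation}\label{heat}
u(s+t)\le G(t)*u(s)\,,\quad s\ge0\,,\quad t>0\,.
\end{equation}

\medskip

\noindent{\sc Proof of \eqref{univ}.}
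Put $d(t):=m(t)-m(2t)$ and $\theta:=1+2^{-1-a/2}$. Fix $t>0$. By
Proposition~\ref{pr:low} there is $y$ with $u(y,2t)=-m(2t)$, and \eqref{up}
between the times $t$ and $2t$ reads
$$
u(x,2t)+m(t)\le\theta\,d(t)+\kappa_\theta\,L\left(\frac{x-y}{t^{1/q}}\right),
\quad x\in\RR^N\,.
$$
We integrate this against $G(y-x,2t)\,dx$. By \eqref{heat}, the integral of
the left-hand side is at least
$u(y,4t)+m(t)\ge m(t)-m(4t)=d(t)+d(2t)$. On the right-hand side we substitute
$x-y=t^{1/2}z$ and use $L(t^{1/2-1/q}z)=t^{-a/2}L(z)$. The result is
$$
d(2t)\le(\theta-1)\,d(t)+C_1\,t^{-a/2}\,,\qquad
C_1:=\kappa_\theta\int_{\RR^N}G(z,2)\,L(z)\,dz\,.
$$
By the choice of $\theta$, the function $f(t):=t^{a/2}d(t)$ satisfies
$f(2t)\le f(t)/2+2^{a/2}C_1$ for all $t>0$. Hence
$$
f(t)\le2^{-n}f(2^{-n}t)+2^{1+a/2}C_1\,,\quad n\ge1\,.
$$
As $f$ is bounded near $0$, we obtain $f\le2^{1+a/2}C_1$. Consequently,
$$
m(t)-M_\infty=\sum_{k=0}^\infty d(2^kt)
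\le\frac{2^{1+a/2}\,C_1}{1-2^{-a/2}}\ t^{-a/2}\,,
$$
which is \eqref{univ}. \qed

\bigskip

\noindent{\sc Proof of part a).}
Let $A:=\|(\Delta u_0)^+\|_\infty$. By \eqref{heat},
$$
u(t)\le G(t)*u_0=u_0+\int_0^tG(\tau)*\Delta u_0\,d\tau\le u_0+At\,,
$$
so that $m(t)\ge m(0)-At$. At the time $t=(2C_0/m(0))^{2/a}$, estimate
\eqref{univ} then gives
$$
M_\infty\ge\frac{m(0)}{2}-A\left(\frac{2C_0}{m(0)}\right)^{2/a}.
$$
Since $1+2/a=q/(2-q)$, the right-hand side is positive when
$m(0)>K\,A^{(2-q)/q}$ with $K:=\big(2\,(2C_0)^{2/a}\big)^{(2-q)/q}$. \qed

\bigskip

\noindent{\sc Proof of part b).}
For $t\ge1$, \eqref{heat} gives
$$
m(t)\ge-u(0,t)\ge c\,t^{-N/2}\,,\qquad
c:=\int_{\RR^N}G(y,1)\,|u_0(y)|\,dy>0\,.
$$
By \eqref{univ}, $M_\infty\ge c\,t^{-N/2}-C_0\,t^{-a/2}$. The condition
$q<q_c$ means that $a>N$, so this lower bound is positive for large $t$. \qed

\end{document}
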